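\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Failure of the Bernstein inequality for sigmoidal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

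\begin{abstract}
We prove that the Bernstein inequality of nonlinear approximation fails on the
real line for linear combinations of $n$ translates and dilates of $\tanh$, of
the logistic function, or of $\sech$. It fails in $L^p$ for every $1<p<\infty$,
and in $L^2$ the expected factor $n^s$ has to be enlarged to at least
$(n\log n)^s$. This answers, in dimension one, the general form of a question of
Petrushev. We also show that the approximation spaces of these networks are
strictly larger than those of free-knot splines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Petrushev \cite{P88} and Pekarskii \cite{Pek} are basic results
of nonlinear approximation. They describe, by means of Besov spaces, the
functions that can be approximated in $L^p$ at a given rate by free-knot splines
or by rational functions. The description rests on two estimates. The Jackson
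inequality says that smoothness of order $s$ gives an error of order $n^{-s}$.
The Bernstein inequality says that an approximant with $n$ parameters has
smoothness norm at most of order $n^s$ times its $L^p$-norm; see
Theorem~\ref{THM:A} below.

One may approximate instead by linear combinations of $n$ translates and dilates
of a fixed smooth function $\Phi$. For a large class of decaying functions
$\Phi$, the Jackson inequality was proved by Petrushev \cite{P00} and by
Kyriazis and Petrushev \cite{KP}; see also Hangelbroek and Ron \cite{HR} for the
Gaussian. In \cite[p.\,154]{P01}, Petrushev asked whether the matching Bernstein
inequality holds for such dictionaries when $1<p<\infty$, and he drew particular
attention to the Gaussian and to the kernels $(1+|x|^2)^{-N}$. The recent
preprint \cite{Iso} shows that the inequality fails for these two examples in
every dimension $d\ge2$. In dimension one, however, the lower bound obtained
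there has the expected order $n^s$, and for rational kernels the inequality is
true by Pekarskii's theorem.

When $\Phi$ is $\tanh$ or the logistic function, these linear combinations are
the classical neural networks with one hidden layer. Inverse theorems are
available for networks with piecewise polynomial activation, since in one
variable such networks are splines; see \cite{GKNV,DHP}. For the smooth sigmoids
with unrestricted weights, we know of no earlier proof or disproof of the
Bernstein inequality with the factor $n^s$.

Our main purpose is to show that this inequality fails on the real line, for
every $1<p<\infty$, for the sigmoids and also for the positive Schwartz function
$\sech$. In $L^2$ we construct networks of width $n$ that stay at a fixed
relative distance from all splines with $cn\log n$ pieces and from all rational
functions of degree $cn\log n$. A second purpose is to show that the inverse
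theorem itself fails: there are individual functions that sigmoidal networks
approximate faster than splines do.

The reason is that the poles of $\tanh$ and $\sech$ form an arithmetic
progression. A network of width $n$ with a common center is therefore a sum of
integer dilates of one rational function of degree $O(n)$. As in M\"untz's
formula \cite[Section 2.11]{Tit}, such a sum multiplies the Mellin transform by
a Dirichlet $L$-function. This can spread $n$ oscillations at one scale over
many scales, at no cost in width. For $p=2$ we use the mean square of the
$L$-function on the critical line. For $p\ne2$ we prescribe the phases of
finitely many primes and control the others in the mean, a device due to Bohr
\cite{BC} that also underlies Voronin's universality theorem \cite{Vor}. We
borrow two further ideas from the theory of neural networks: differentiation
with respect to a weight, as in Mhaskar \cite{Mh}, and lower bounds by counting
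oscillations, as in Telgarsky \cite{Tel}.

The paper is arranged as follows. Section~\ref{SEC:2} fixes the definitions. In
Subsection~\ref{SUBSEC:old} we recall the classical direct and inverse theorems,
and in Subsection~\ref{SUBSEC:new} we state our main results,
Theorems~\ref{THM:1} and~\ref{THM:2}. Their proof is completed in
Section~\ref{SEC:4}. Section~\ref{SEC:5} treats approximation spaces.
Appendix~\ref{SEC:A} contains the mean value estimates for $L$-functions that we
need. These are classical, and we prove them in the form in which they are used.

\section{Networks, Besov spaces, and $L$-functions}\label{SEC:2}

Throughout the paper,
\[
1<p<\infty,\qquad s>0,\qquad \frac1\tau=s+\frac1p,
\]
and $m>s$ is a fixed integer. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$.
Implicit constants may depend on $p$, $s$, and $m$.

\begin{definition}
Given $\Phi:\R\to\R$, the set of \emph{networks of width $n$} is
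\[
\Sigma_n(\Phi)=\Big\{\sum_{k=1}^n c_k\Phi(a_kx+b_k):\ a_k,b_k,c_k\in\R\Big\}.
\]
A \emph{spline with $n$ pieces} is a real function that agrees with a polynomial
of degree less than $m$ on each interval of some partition of $\R$ into at most
$n$ intervals. We denote by $E_n^\Phi(f)$ the $L^p$-distance from $f$ to
$\Sigma_n(\Phi)$, and by $E_n(f)$ its $L^p$-distance to the splines with $n$
pieces.
\end{definition}

\begin{definition}
The Besov space $B^s_\tau$ consists of the functions $f\in L^p(\R)$ for which
\[
|f|_{B^s_\tau}=\bigg(\int_0^\infty\Big(t^{-s}\sup_{|h|\le t}
\|\Delta_h^mf\|_{\tau}\Big)^\tau\frac{dt}t\bigg)^{1/\tau}<\infty,
\]
where $\Delta_h^m$ is the difference of order $m$. It contains the Schwartz
class.
\end{definition}

\begin{definition}
We let $Z_N$ be the set of measurable functions $h:\R\to\R$ for which there are
at most $N$ points such that, on each complementary interval, either $h\ge0$ or
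$h\le0$.
\end{definition}

A spline with $M$ pieces belongs to $Z_{mM}$. A real rational function of degree
$N$ without real poles belongs to $Z_N$.

Next, let $\chi$ be either the principal character modulo $2$ or the
non-principal character modulo $4$, and let $L(w)=\sum_{j\ge1}\chi(j)j^{-w}$. In
both cases $\chi$ is real, and $|\chi|$ is the indicator function of the odd
integers. In the first case $L(w)=(1-2^{-w})\zeta(w)$. The following facts are
standard consequences of the functional equation and Stirling's formula; see
\cite[Chapters 8 and 9]{Dav} and \cite{Tit}.

\begin{lemma}\label{LEM:L}
The function $(w-1)L(w)$ is entire and grows at most polynomially in every
vertical strip. Moreover, uniformly for $u\in\R$ and for $\beta$ in a compact
subset of $(0,1)$,
\begin{equation}\label{FE}
|L(\beta+iu)|\sim(1+|u|)^{\frac12-\beta}\,|L(1-\beta+iu)|.
\end{equation}
\end{lemma}

\section{Bernstein inequalities and the main results}\label{SEC:3}

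\subsection{The classical direct and inverse theorems}\label{SUBSEC:old}

We begin with splines and rational functions; see \cite{P88,Pek} and also
\cite{DJP,DeV}. Only the spline case of part (A.i) enters our proofs.

\begin{oldtheorem}[splines and rational functions]\label{THM:A}
The following estimates hold.
\begin{itemize}
\item[(A.i)] For $f\in B^s_\tau$, we have $E_n(f)\les n^{-s}|f|_{B^s_\tau}$.
\item[(A.ii)] If $h\in L^p$ is a spline with $n$ pieces or a rational function
of degree $n$, then $|h|_{B^s_\tau}\les n^s\|h\|_p$.
\end{itemize}
Moreover, $f\in L^p$ belongs to $B^s_\tau$ if and only if
$\sum_n n^{-1}(n^sE_n(f))^\tau<\infty$.
\end{oldtheorem}

The direct estimate extends to general dictionaries \cite{P00,KP}.

\begin{oldtheorem}[Jackson inequality for dictionaries]\label{THM:B}
Let $\Phi$ be a Schwartz function with $\int\Phi\ne0$. Then
$E_n^\Phi(f)\les_\Phi n^{-s}|f|_{B^s_\tau}$ for $f\in B^s_\tau$.
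\end{oldtheorem}

This applies to $\sech$. It also gives the same estimate for $\tanh$, through
the function $\tanh(x+1)-\tanh(x-1)$.

\subsection{Sigmoidal networks}\label{SUBSEC:new}

Define the \emph{Bernstein factor}
\[
\mathsf B_n(\Phi)=\sup\big\{|g|_{B^s_\tau}:\ g\in\Sigma_n(\Phi),\
\|g\|_p=1\big\}.
\]
The analogue of (A.ii) would be $\mathsf B_n(\Phi)\les n^s$. Our main result
shows that it is false.

\begin{maintheorem}[failure of the Bernstein inequality]\label{THM:1}
Let $\Phi=\tanh$ or $\Phi=\sech$, and let $s>0$.
\begin{itemize}
\item[(i)] For every $1<p<\infty$, we have $n^{-s}\mathsf B_n(\Phi)\to\infty$ as
$n\to\infty$.
\item[(ii)] For $p=2$, we have $\mathsf B_n(\Phi)\ges(n\log n)^s$ for all large
$n$.
\end{itemize}
\end{maintheorem}

We derive it from a statement that does not involve smoothness.

\begin{maintheorem}[networks far from all splines]\label{THM:2}
Let $\Phi=\tanh$ or $\Phi=\sech$, and let $1<p<\infty$. There exist $c\in(0,1)$
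and integers $N_n$ with $N_n/n\to\infty$ such that, for every large $n$, some
Schwartz function $g_n\in\Sigma_n(\Phi)$ satisfies
\begin{equation}\label{far}
\|g_n\|_p=1\qquad\text{and}\qquad \|g_n-h\|_p\ge c\quad\text{for all }
h\in Z_{N_n}.
\end{equation}
For $p=2$, we can take $N_n\ge c\,n\log n$.
\end{maintheorem}

Indeed, let $M=\lfloor N_n/m\rfloor$. By \eqref{far} and (A.i), we have
$c\le E_M(g_n)\les M^{-s}|g_n|_{B^s_\tau}$. Thus $\mathsf B_n(\Phi)\ges N_n^s$,
which is Theorem~\ref{THM:1}. It remains to prove Theorem~\ref{THM:2}.

\begin{remark}
When $\Phi=\tanh$, the networks that we construct have the form
$\sum_kc_k\tanh(a_kx)$ with $\sum_kc_k=0$. Hence they are also logistic networks
of the same width, and both theorems hold for the logistic function. After a
dilation, all but an arbitrarily small part of the norm of $g_n$ lies in
$[-1,1]$. Theorem~\ref{THM:2} therefore holds on bounded intervals as well.
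\end{remark}

\begin{remark}
We prove no upper bound for $\mathsf B_n(\Phi)$. In particular, we do not know
whether the order in Theorem~\ref{THM:1}\,(ii) is sharp, and our argument gives
no explicit rate in Theorem~\ref{THM:1}\,(i) when $p\ne2$. The method depends on
the poles of $\Phi$ and says nothing about the Gaussian.
\end{remark}

\section{Proof of Theorem \ref{THM:2}}\label{SEC:4}

Since $\Sigma_n(\Phi)$ does not change when $\Phi$ is dilated, we may work with
one of the following two triples:
\begin{align*}
\Phi(x)&=\tanh\tfrac{\pi x}2,& r_0(x)&=\frac x{1+x^2},&
\chi&\ \text{principal modulo }2;\\
\Phi(x)&=\sech\tfrac{\pi x}2,& r_0(x)&=\frac1{1+x^2},&
\chi&\ \text{non-principal modulo }4.
\end{align*}
Set
\[
Sr(x)=\sum_{j\ge1}\frac{\chi(j)}j\,r\Big(\frac xj\Big)
\qquad\text{and}\qquad D=x\frac d{dx}.
\]
The partial fraction expansions of $\tanh$ and $\sech$ read $\Phi=\frac4\pi
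Sr_0$. They converge locally uniformly in a complex neighborhood of $\R$, so
\begin{equation}\label{PF}
D^k\Phi=\frac4\pi S(D^kr_0),\qquad k\ge1.
\end{equation}

Let $V_n=\Span_\R\{D^k\Phi:1\le k\le n\}$. The function $D^k\Phi$ is the $k$th
derivative of $\eps\mapsto\Phi(e^\eps x)$ at $\eps=0$. The corresponding
difference quotient with step $\eps$ is an average of the Schwartz functions
$(D^k\Phi)(e^{\eps'}x)$, $0\le\eps'\le k\eps$. It is also a linear combination
of $\Phi(e^{\ell\eps}x)$, $0\le\ell\le k$. Therefore,
\begin{equation}\label{closure}
\parbox{0.8\textwidth}{every element of $V_n$ is an $L^p$-limit of Schwartz
functions in $\Sigma_{n+1}(\Phi)$ that have the parity of $\Phi$.}
\end{equation}

\subsection{Wave packets}

We pass to a logarithmic variable through the isometry
\[
U:L^p(0,\infty)\to L^p(\R),\qquad Uf(v)=e^{v/p}f(e^v).
\]
Fix a smooth function $\psi\ge0$, not identically zero, supported in $[0,1]$.
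Let $\sigma=1-\frac1p$. For $t\ge1$, define
\begin{equation}\label{at}
\psi_t=\psi+\frac{\psi'-\psi/p}{it},\qquad
a_t(v)=\sum_{j\ge1}\chi(j)j^{-\sigma-it}\psi_t(v-\log j).
\end{equation}
The sum is locally finite. The first lemma shows that $e^{itv}a_t(v)$ is
essentially a network of width $O(t)$.

\begin{lemma}\label{LEM:packet}
Let $t\ge1$ and $n\ge4t$. There exists $g\in V_n+iV_n$ such that
\[
\|Ug-e^{itv}a_t\|_p\les n^{-1}.
\]
\end{lemma}

\begin{proof}
Substitute $x=\tan\frac\theta2$, so that functions on $\R$ become functions on
the circle $\T=\R/2\pi\mathbb Z$. Then $D=\sin\theta\,\partial_\theta$, and
$r_0$ equals $\frac12\sin\theta$ or $\frac12(1+\cos\theta)$. The operator $D$
preserves parity and raises the degree of a non-constant odd or even
trigonometric polynomial by exactly one. Consequently, if $P$ is a trigonometric
polynomial of degree at most $n$ with the parity of $\Phi$, then $DP$ is a
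linear combination of $D^kr_0$, $1\le k\le n$. By \eqref{PF},
\begin{equation}\label{inV}
S(DP)\in V_n+iV_n.
\end{equation}

We claim that, for every $f\in C^2(\T)$ with the parity of $\Phi$,
\begin{equation}\label{Sbound}
\|S(Df)\|_{L^p(0,\infty)}\les\|f\|_{C^2(\T)}.
\end{equation}
Normalize $\|f\|_{C^2(\T)}=1$. For $x>0$, a direct computation gives
\[
S(Df)(x)=\frac1x\sum_{j\ge1}\chi(j)\varphi\Big(\frac jx\Big),\qquad
\varphi(y)=\frac{2\,(\partial_\theta f)(\pi-2\arctan y)}{1+y^2}.
\]
Since $|\varphi(y)|\les y^{-2}$, the left-hand side is $O(1)$ for $x\le1$. Next,
$\sum_{j\le y}\chi(j)=\kappa y+O(1)$, where $\kappa=\frac12$ if $\Phi$ is odd
and $\kappa=0$ if $\Phi$ is even. Partial summation yields
\[
\sum_{j\ge1}\chi(j)\varphi\Big(\frac jx\Big)
=\kappa x\int_0^\infty\varphi\,dy+O\Big(\int_0^\infty|\varphi'|\,dy\Big).
\]
The error term is $O(1)$. The main term is $\kappa x$ times the increment of $f$
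between $\theta=0$ and $\theta=\pi$. It vanishes, because either $\kappa=0$ or
$f$ is odd. Thus $|S(Df)(x)|\les x^{-1}$, and \eqref{Sbound} follows since
$p>1$.

Now let $f_t(x)=(it)^{-1}x^{-\frac1p+it}\psi(\log x)$ for $x>0$, extended to
$\R$ with the parity of $\Phi$. Then $Df_t(x)=x^{-\frac1p+it}\psi_t(\log x)$ for
$x>0$, and hence
\[
U(S(Df_t))=e^{itv}a_t.
\]
On the circle, the $k$th Fourier coefficient of $f_t$ is $t^{-1}$ times an
integral with a fixed smooth amplitude and with phase
$t\log|\tan\frac\theta2|-k\theta$. The derivative of this phase is
$t/\sin\theta-k$, and $|\sin\theta|^{-1}\le\cosh1<2$ on the support of the
amplitude. For $|k|\ge4t$, the first derivative of the phase therefore has
modulus at least $|k|/2$, while the higher derivatives are $O(|k|)$. Integrating
by parts four times, we see that the coefficient is $O(|k|^{-4})$. Thus the
Fourier partial sum $P$ of $f_t$ of degree $n$ satisfies
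$\|f_t-P\|_{C^2(\T)}\les n^{-1}$. By \eqref{inV} and \eqref{Sbound}, we can take
$g=S(DP)$.
\end{proof}

We also need the Laplace transform $\wt f(z)=\int_\R f(v)e^{-zv}\,dv$ of $a_t$.
The function $\wt\psi$ is entire and decreases rapidly in every vertical strip.
For $\Real z$ large, termwise integration in \eqref{at} gives
\begin{equation}\label{Lap}
\wt{a_t}(z)=\frac{(w-1)L(w)}{it}\,\wt\psi(z),\qquad w=\sigma+it+z.
\end{equation}
By Lemma~\ref{LEM:L}, the right-hand side is entire and decreases rapidly in
every vertical strip. Shifting the contour in the inversion formula, we see that
$a_t$ and its derivatives decay faster than any exponential, and that
\eqref{Lap} holds for all $z$. In particular, Plancherel's theorem applies on
every vertical line.

\subsection{Reduction to a spread-out amplitude}

The next lemma reduces Theorem~\ref{THM:2} to finding a combination of wave
packets whose amplitude varies slowly and is not concentrated on a small set.

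\begin{lemma}\label{LEM:red}
There exists $c_0>0$ with the following property. Let $T,K,M>0$, and let
\[
e^{iTv}A(v)=\sum_kc_ke^{it_kv}a_{t_k}(v)
\]
be a finite sum with $1\le t_k\le n/4$. Assume that
\begin{itemize}
\item[(a)] $\|A\|_{L^p(\R\setminus\Omega)}\ge M$ whenever $|\Omega|\le K$\textup{;}
\item[(b)] $\|A'\|_p\le TM/18$\textup{;}
\item[(c)] $\sum_k|c_k|\le c_0nM$.
\end{itemize}
Then there is a Schwartz function $g\in\Sigma_{n+1}(\Phi)$ such that
$\|g\|_p\le3\|A\|_p$ and
\[
\|g-h\|_p\ge\frac M{24}\qquad\text{for all }h\in Z_N,\quad N\le\frac{KT}{2\pi}.
\]
\end{lemma}

\begin{proof}
Let $G=\Real(e^{iTv}A)$. If $c_0$ is small, then Lemma~\ref{LEM:packet},
\eqref{closure}, and (c) give a Schwartz function $g\in\Sigma_{n+1}(\Phi)$, odd
or even, with $\|Ug-G\|_p\le M/24$. Since $M\le\|A\|_p$, we have
$\|g\|_p\le2\|Ug\|_p\le3\|A\|_p$.

Let $h\in Z_N$. Then $Uh\in Z_N$. Let $\Omega$ be the set of $v$ for which
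$[v,v+2\pi/T]$ contains one of the $N$ points associated with $Uh$. Then
$|\Omega|\le2\pi N/T\le K$. Fix $v\notin\Omega$, and put $z=e^{iTv}A(v)$ and
$v_\ell=v+\frac{\pi\ell}{2T}$ for $0\le\ell\le3$. We have
\[
|G(v_\ell)-\Real(i^\ell z)|\le\int_v^{v+2\pi/T}|A'|.
\]
One of the four numbers $\Real(i^\ell z)$ is at least $|z|/\sqrt2$, and another
is at most $-|z|/\sqrt2$. On the other hand, the four numbers $Uh(v_\ell)$ are
all non-negative or all non-positive. Hence
\[
\frac{|A(v)|}{\sqrt2}\le\sum_{\ell=0}^3|G(v_\ell)-Uh(v_\ell)|
+\int_v^{v+2\pi/T}|A'|.
\]
Taking the norm in $L^p(\R\setminus\Omega)$ and using (a) and (b), we obtain
\[
M\le6\|G-Uh\|_p+9T^{-1}\|A'\|_p\le6\|G-Uh\|_p+\frac M2.
\]
Therefore $\|g-h\|_p\ge\|Ug-Uh\|_p\ge M/12-M/24=M/24$.
\end{proof}

\subsection{Construction of the amplitude}

Let $n$ be large. We distinguish two cases, according to whether or not
$\Real w=\sigma$ is the critical line.

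\medskip\noindent
$\bullet$ {\bf Case 1:} $p=2$.

Let $T=n/8$ and $H=\lfloor\eta T\rfloor$, where $\eta\in(0,1)$ is a small
constant to be chosen. Constants below are independent of $\eta$, and $T$ is
large in terms of $\eta$. With independent uniform random signs $\eps_k$, set
\[
A(v)=H^{-\frac12}\sum_{k=0}^{H-1}\eps_ke^{ikv}a_{T+k}(v).
\]
Then $e^{iTv}A$ has the form required in Lemma~\ref{LEM:red}, with $t_k=T+k$ and
$\sum_k|c_k|=H^{1/2}$.

We start with upper bounds. By \eqref{Lap} and Plancherel's theorem,
\[
\|a_t\|_2^2+\|a_t'\|_2^2\les\int_\R
\frac{|L(\frac12+iu)|^2}{(1+|u-t|)^4}\,du.
\]
We have $\sum_{k<H}(1+|u-T-k|)^{-4}\les(1+|u|/T)^{-4}$. Thus the mean square
bound \eqref{MS} gives
\[
\sum_{k<H}\big(\|a_{T+k}\|_2^2+\|a_{T+k}'\|_2^2\big)\les T\log T.
\]
By the orthogonality of the signs, it follows that
\begin{equation}\label{up}
\E\|A\|_2^2\les\eta^{-1}\log T,\qquad\E\|A'\|_2^2\les\eta\,T^2\log T.
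\end{equation}

Next, let $I=[\frac14\log T,\frac12\log T]$. Fix $v\in I$ and put $R=e^v$. Only
the integers $j\in[R/e,R]$ contribute to \eqref{at}. Replacing $\psi_t$ by
$\psi$ changes $a_t(v)$ by $O(R^{1/2}/T)=o(1)$ for $t\ge T$. After this
replacement, $\E|A(v)|^2$ becomes
\[
\sum_{j,j'}\frac{\chi(j)\chi(j')}{\sqrt{jj'}}\,
\psi(v-\log j)\psi(v-\log j')\cdot
\frac1H\sum_{k<H}\Big(\frac j{j'}\Big)^{-i(T+k)}.
\]
The diagonal terms add up to $\frac12\|\psi\|_2^2+O(R^{-1})$. For $j\ne j'$, we
have $|j-j'|/R\le|\log(j/j')|\le1$, so the average over $k$ is
$O(R/(H|j-j'|))$. The off-diagonal terms therefore contribute
$O(R\log R/H)=o(1)$. Together with Khintchine's inequality, this shows that
\begin{equation}\label{pt}
\E|A(v)|^2\sim1\qquad\text{and}\qquad\E|A(v)|^4\les1
\end{equation}
uniformly for $v\in I$.

Let $Y=\int_I|A|^2$. By \eqref{pt} and the Cauchy--Schwarz inequality,
$\E Y\sim\log T$ and $\E Y^2\les(\log T)^2$. By the Paley--Zygmund inequality,
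the probability that $Y\ge\frac12\E Y$ is bounded below. Applying Markov's
inequality to \eqref{up} and \eqref{pt}, we find a choice of signs such that
\begin{gather*}
\int_I|A|^2\ge2c_1\log T,\qquad\int_I|A|^4\le C\log T,\\
\|A\|_2^2\le C\eta^{-1}\log T,\qquad\|A'\|_2^2\le C\eta\,T^2\log T,
\end{gather*}
with $c_1,C>0$ independent of $\eta$.

Put $K=c_1^2C^{-1}\log T$ and $M=(c_1\log T)^{1/2}$. If $|\Omega|\le K$, then
\[
\int_{\Omega\cap I}|A|^2\le(KC\log T)^{1/2}=c_1\log T,
\]
which gives (a). Condition (b) holds once $\eta$ is fixed sufficiently small,
and (c) holds for large $n$. Finally, $\|A\|_2\les\eta^{-1/2}M$ and
$KT\sim n\log n$. After normalization and a shift of the index,
Lemma~\ref{LEM:red} proves Theorem~\ref{THM:2} for $p=2$.

\medskip\noindent
$\bullet$ {\bf Case 2:} $p\ne2$.

Here we use a single packet $a_t$, with a carefully chosen $t$. Let
$\alpha=\max(\sigma,1-\sigma)$, and fix $\gamma>0$ such that
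$\frac12<\alpha-\gamma<\alpha+\gamma<1$. In the symbols $\pm$ and $\mp$, the
upper sign is taken if $\sigma>\frac12$ and the lower sign if $\sigma<\frac12$.

Let $Q$ be a finite set of odd primes, and put $b_q=\chi(q)q^{-\alpha\mp it}$
for $q\in Q$. In the convolution algebra of finite measures on $\R$, define
\[
\nu_t=\sum_{q\in Q}\sum_{k\ge1}\frac{b_q^k}k\,\delta_{\pm k\log q},
\qquad\mu_t=\exp(\nu_t).
\]
The inverse of $\mu_t$ is the convolution of the measures
$\delta_0-b_q\delta_{\pm\log q}$, $q\in Q$. Thus
\[
a_t=\mu_t*F_t,
\]
where $F_t=\mu_t^{-1}*a_t$ is a finite linear combination of translates of
$a_t$. We first show that the phases of the $b_q$ can be aligned while $F_t$
remains localized.

\begin{lemma}\label{LEM:Bohr}
There exists $C_1$, depending only on $p$, with the following property. For
every finite set $Q$ of odd primes, every $\eps>0$, and every sufficiently large
$X$, there is $t\in[X,2X]$ such that
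\begin{equation}\label{align}
|b_q-q^{-\alpha}|\le\eps q^{-\alpha},\qquad q\in Q,
\end{equation}
and such that $F_t$ is a non-zero multiple of a translate of a function $F$ with
\begin{equation}\label{loc}
\|F\|_p=1,\qquad|F(v)|+|F'(v)|\le C_1e^{-\gamma|v|}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[X,2X]$, let $G_t=F_t$ if $\sigma>\frac12$, and let
$G_t=X^{\sigma-\frac12}F_t(\cdot+\log X)$ if $\sigma<\frac12$. Write
\[
L_Q(w)=L(w)\prod_{q\in Q}(1-\chi(q)q^{-w}).
\]
Let $z=\xi+iy$ with $|\xi|\le\gamma$, and let $w=\sigma+it+z$. The Laplace
transform of $\mu_t^{-1}$ is $\prod_q(1-\chi(q)q^{-w})$ if $\sigma>\frac12$, and
it is $\prod_q(1-\chi(q)q^{-(1-w)})$ if $\sigma<\frac12$. By \eqref{Lap}, and by
\eqref{FE} in the second case, we obtain
\[
|\wt{G_t}(z)|\sim\frac{|w-1|}t\Big(\frac{1+|t+y|}X\Big)^{\rho}\,
|\wt\psi(z)|\,\big|L_Q(\alpha\pm\xi+i(t+y))\big|,
\]
with constants independent of $Q$. Here $\rho=0$ in the first case, and
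$\rho=\frac12-\sigma-\xi\in(0,1)$ in the second. The product of the first two
factors is $O((1+|y|)^2)$, and it is comparable to $1$ when $|y|\le1$. Moreover,
$|\wt\psi(iy)|\ges1$ for $|y|\le1$, since $\psi\ge0$ is supported in $[0,1]$.

Set $\mathcal N(G)^2=\sum_{k=0}^2\|e^{\gamma|v|}G^{(k)}\|_2^2$. Plancherel's
theorem on the lines $\xi=0$ and $|\xi|=\gamma$ gives
\begin{align*}
\mathcal N(G_t)^2&\les\sum_{\beta\in\{\alpha-\gamma,\,\alpha+\gamma\}}\int_\R
\frac{|L_Q(\beta+i(t+y))|^2}{(1+|y|)^4}\,dy,\\
\|G_t\|_2^2&\ges\int_{-1}^1|L_Q(\alpha+i(t+y))|^2\,dy.
\end{align*}
Choose a continuous function $W\ge0$ of $(\omega_q)_{q\in Q}$, $|\omega_q|=1$,
with Haar integral $1$, supported where $|\chi(q)\omega_q-1|\le\eps$ for all
$q\in Q$. We average both inequalities over $t\in[X,2X]$ with the weight
$W((q^{-it})_{q\in Q})$. By Lemma~\ref{LEM:MV} and dominated convergence, the
averages of the two right-hand sides converge as $X\to\infty$. Their limits are
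comparable to $1$, with constants independent of $Q$ and $W$. Hence, for every
large $X$, there is $t\in[X,2X]$ at which the weight is positive and
\[
\mathcal N(G_t)<C\|G_t\|_2,
\]
where $C$ depends only on $p$. Positivity of the weight gives \eqref{align}, and
the strict inequality gives $G_t\ne0$.

By the one-dimensional Sobolev inequality,
$|G_t(v)|+|G_t'(v)|\les e^{-\gamma|v|}\mathcal N(G_t)$. In particular,
\[
\|G_t\|_2^2\le\|G_t\|_p\|G_t\|_{p'}\les\|G_t\|_p\,\mathcal N(G_t)
\les\|G_t\|_p\|G_t\|_2.
\]
Thus $\mathcal N(G_t)\les\|G_t\|_p$, and $F=G_t/\|G_t\|_p$ satisfies
\eqref{loc}.
\end{proof}

Now fix $K\ge1$. We choose, in this order, a large $\lambda_0\ge1$, a small
$\eps>0$, and a large $\Lambda$. By the prime number theorem and $\alpha<1$, the
sum of $q^{-\alpha}$ over the primes in $[e^\Lambda,e^{\Lambda+\eps}]$ tends to
infinity with $\Lambda$. We can therefore select a set $Q$ of such primes with
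\[
\lambda:=\sum_{q\in Q}q^{-\alpha}\in[\lambda_0,\lambda_0+1].
\]
Apply Lemma~\ref{LEM:Bohr} with $X=n/8$. Then $a_t$ is a non-zero multiple of a
translate of $\mu_t*F$.

We compare $\nu_t$ with $\nu=\lambda\delta_{\pm\Lambda}$. The terms of $\nu_t$
with $k\ge2$ have total variation $O(\lambda e^{-\alpha\Lambda})$. In
particular, the total variation of $\nu_t$ is at most $2\lambda$. By
\eqref{align}, \eqref{loc}, and $|\log q-\Lambda|\le\eps$, we have
\[
\|(\nu_t-\nu)*F\|_r\les\lambda(\eps+e^{-\alpha\Lambda}),\qquad
r\in\{p,\infty\}.
\]
Since $\exp(\nu_t)-\exp(\nu)=\int_0^1\exp(u\nu_t+(1-u)\nu)\,du*(\nu_t-\nu)$, our
choice of $\eps$ and $\Lambda$ ensures that
\begin{equation}\label{Poisson}
\|\mu_t*F-\exp(\nu)*F\|_r\le Ce^{2\lambda}\lambda(\eps+e^{-\alpha\Lambda})
\le\frac14,\qquad r\in\{p,\infty\}.
\end{equation}

The comparison function is explicit:
\[
\exp(\nu)*F=\sum_{k\ge0}\pi_kF(\cdot\mp k\Lambda),\qquad
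\pi_k=\frac{\lambda^k}{k!}.
\]
By \eqref{loc}, its $L^\infty$-norm is $O(\|\pi\|_{\ell^\infty})$. To bound its
$L^p$-norm from below, cut $F$ off to $(-\Lambda/2,\Lambda/2)$. This changes $F$
by $O(e^{-\gamma\Lambda/2})$ in $L^p$ and makes the translates disjoint. Hence,
for large $\Lambda$,
\[
\|\exp(\nu)*F\|_p\ge\|\pi\|_{\ell^p}-Ce^{\lambda}e^{-\gamma\Lambda/2}
\ge\tfrac12\|\pi\|_{\ell^p}.
\]
Since $\pi_0=1$, these bounds and \eqref{Poisson} give
\begin{equation}\label{spread}
\frac{\|a_t\|_\infty}{\|a_t\|_p}\les
\frac{\|\pi\|_{\ell^\infty}}{\|\pi\|_{\ell^p}},
\qquad\frac{\|a_t'\|_p}{\|a_t\|_p}\les e^{2\lambda},
\end{equation}
with constants depending only on $p$.

The largest $\pi_k$ occurs at $k=\lfloor\lambda\rfloor$, and
$\pi_{k+1}/\pi_k=\lambda/(k+1)$. Thus any fixed number of the following terms
are asymptotic to the largest one, so
$\|\pi\|_{\ell^\infty}/\|\pi\|_{\ell^p}\to0$ as $\lambda\to\infty$. We choose
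$\lambda_0$ so large that \eqref{spread} implies
$K^{1/p}\|a_t\|_\infty\le\frac12\|a_t\|_p$.

We now apply Lemma~\ref{LEM:red} with $T=t\in[n/8,n/4]$, $A=a_t$, and
$M=\frac12\|a_t\|_p$. Condition (a) follows from the choice of $\lambda_0$.
Condition (b) follows from \eqref{spread} for large $n$. As for (c), we have
$a_t=\psi_t$ on $[0,1]$, because $\chi(2)=0$ and $\log3>1$. Hence $M\ges1$, and
(c) holds for large $n$. We obtain a non-zero Schwartz function
$g\in\Sigma_{n+1}(\Phi)$ such that
\[
\|g-h\|_p\ge\frac{\|g\|_p}{144}\qquad\text{for all }h\in Z_N,\quad
N\le\frac{Kn}{16\pi}.
\]
This holds for every $K$ and all $n\ge n_0(K)$. Letting $K$ tend to infinity
sufficiently slowly with $n$ completes the proof of Theorem~\ref{THM:2}, and
hence of Theorem~\ref{THM:1}.

\section{Approximation spaces of sigmoidal networks}\label{SEC:5}

For $0<q<\infty$, the approximation space of order $(s,q)$ consists of the
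functions $f\in L^p$ whose errors $e_n$ satisfy
$\sum_nn^{-1}(n^se_n)^q<\infty$. For $q=\infty$, the condition is
$\sup_nn^se_n<\infty$. By Theorem~\ref{THM:B} and (A.ii), applied with a larger
value of $s$, and by the standard interpolation argument \cite{DeV}, every
approximation space of splines is contained in the corresponding space of
networks. We show that all of these inclusions are strict. In particular, the
characterization of $B^s_\tau$ in Theorem~\ref{THM:A} is false for networks.

\begin{proposition}\label{PROP:space}
Let $\Phi=\tanh$ or $\Phi=\sech$.
\begin{itemize}
\item[(i)] For $1<p<\infty$, there exists $f\in L^p$ such that
\[
\sum_{n\ge1}\frac{(n^sE_n^\Phi(f))^q}n<\infty\quad\text{for all }q>0,
\qquad\text{while}\qquad\limsup_{n\to\infty}n^sE_n(f)=\infty.
\]
\item[(ii)] For $p=2$, there exists $f\in L^2$ such that
\[
E_n^\Phi(f)\les(n\log n)^{-s}\quad\text{for }n\ge2,
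\qquad\text{while}\qquad\limsup_{n\to\infty}n^sE_n(f)>0.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $c$, $N_n$, and $g_n$ be as in Theorem~\ref{THM:2}. For a rapidly increasing
sequence $(n_k)$, set
\[
f=\sum_{k\ge1}\lambda_kg_{n_k},\qquad
f_k=\sum_{j<k}\lambda_jg_{n_j},\qquad
M_k=\Big\lfloor\frac{N_{n_k}}{2m}\Big\rfloor,
\]
where $\lambda_k=2^kN_{n_k}^{-s}$ in (i) and $\lambda_k=N_{n_k}^{-s}$ in (ii).
We choose $n_k$ inductively so that
\[
n_k\ge2n_{k-1},\qquad\lambda_k\le\frac c8\lambda_{k-1},\qquad
E_{M_k}(f_k)<\frac c4\lambda_k,\qquad N_{n_k}\ge4^{k/s}n_k.
\]
The third condition can be met because $f_k$ is a Schwartz function. Indeed,
(A.i) with an exponent $s'\in(s,m)$ gives $E_M(f_k)=O(M^{-s'})$ as $M\to\infty$.

Put $n_0=0$. If $2n_{k-1}\le n<2n_k$, then $f_k\in\Sigma_n(\Phi)$, so
$E_n^\Phi(f)\le2\lambda_k$. In (i) we have $\lambda_k\le2^{-k}n_k^{-s}$, and in
(ii) we have $\lambda_k\les(n_k\log n_k)^{-s}$. This proves both upper bounds.

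For the lower bounds, let $h$ be a spline with $M_k$ pieces. Let $h'$ be such a
spline with $\|f_k-h'\|_p\le\frac c4\lambda_k$. Then $h-h'\in Z_{N_{n_k}}$, and
\eqref{far} gives
\[
c\lambda_k\le\|\lambda_kg_{n_k}-(h-h')\|_p
\le\|f-h\|_p+\|f_k-h'\|_p+\sum_{j>k}\lambda_j
\le\|f-h\|_p+\frac c2\lambda_k.
\]
Thus $M_k^sE_{M_k}(f)\ges N_{n_k}^s\lambda_k$. The right-hand side equals $2^k$
in (i) and $1$ in (ii).
\end{proof}

\appendix

\section{Mean values of $L$-functions}\label{SEC:A}

We use two classical results. The first is the approximation of the Hurwitz zeta
function by its partial sums \cite[Chapter III, Section 2]{KV}. Applied to
$L(w)=4^{-w}\sum_{a=1}^4\chi(a)\zeta(w,a/4)$, it gives
\[
L(\beta+iu)=\sum_{j\le8Y}\chi(j)j^{-\beta-iu}+O(Y^{-\beta})
\]
for $\frac12\le\beta<1$ and $2\pi\le Y\le u\le2Y$. The second is the mean value
theorem of Montgomery and Vaughan \cite{MV}:
\[
\int_Y^{2Y}\Big|\sum_jc_jj^{-iu}\Big|^2du=\sum_j|c_j|^2(Y+O(j)).
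\]
Together they show that, for $0\le J\le8Y$,
\begin{equation}\label{tail}
\frac1Y\int_Y^{2Y}\Big|L(\beta+iu)-\sum_{j\le J}\chi(j)j^{-\beta-iu}\Big|^2du
\les\sum_{J<j\le8Y}j^{-2\beta}+Y^{-2\beta}.
\end{equation}
Taking $J=0$ and summing over dyadic intervals, we obtain, for $Y\ge2$,
\begin{equation}\label{MS}
\int_{-Y}^Y|L(\tfrac12+iu)|^2du\les Y\log Y,\qquad
\int_{-Y}^Y|L(\beta+iu)|^2du\les_\beta Y\quad(\tfrac12<\beta<1).
\end{equation}

The following lemma says that removing finitely many Euler factors makes the
mean square independent of the phases of the removed primes.

\begin{lemma}\label{LEM:MV}
Let $Q$ be a finite set of odd primes, and let $W\ge0$ be a continuous function
on $\{|\omega|=1\}^Q$ with Haar integral $1$. For $\frac12<\beta<1$, $y\in\R$,
and $X\ge1$, set
\[
\mathcal M_X(y)=\frac1X\int_X^{2X}W\big((q^{-it})_{q\in Q}\big)\,
|L_Q(\beta+i(t+y))|^2\,dt.
\]
Then $\mathcal M_X(y)\les_{Q,W,\beta}1+|y|$. Moreover, $\mathcal M_X(y)$
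converges as $X\to\infty$ to a limit that is independent of $y$ and lies in
$[1,\zeta(2\beta)]$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{MS}, since $W$ and the finite product in
the definition of $L_Q$ are bounded.

For the second, let $\chi_Q(j)=\chi(j)$ if $j$ has no prime factor in $Q$, and
let $\chi_Q(j)=0$ otherwise. Put $P_J(w)=\sum_{j\le J}\chi_Q(j)j^{-w}$. For a
function $F$ of $w$, write
\[
\|F\|_*^2=\limsup_{X\to\infty}\frac1X\int_X^{2X}|F(\beta+i(t+y))|^2\,dt.
\]
By \eqref{tail}, the partial sums of $L$ converge to $L$ in this seminorm.
Multiply the $J$th partial sum by $\prod_{q\in Q}(1-\chi(q)q^{-w})$. The result
is a Dirichlet polynomial whose coefficients are bounded by $2^{|Q|}$ and agree
with $\chi_Q(j)$ for $j\le J$. Since $\sum_{j>J}j^{-2\beta}\to0$, it follows
that $\|L_Q-P_J\|_*\to0$ as $J\to\infty$.

If $W$ is replaced by a non-constant monomial in the $q^{-it}$, then the mean
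value of $W|P_J|^2$ is zero by unique factorization. If $W$ is replaced by $1$,
the mean value is $\sum_{j\le J}|\chi_Q(j)|j^{-2\beta}$. By uniform
approximation of $W$ by trigonometric polynomials, the mean value of $W|P_J|^2$
equals this sum for the given $W$ as well. Letting $J\to\infty$, we conclude
that $\mathcal M_X(y)\to\sum_j|\chi_Q(j)|j^{-2\beta}$, which lies in
$[1,\zeta(2\beta)]$.
\end{proof}

\end{document}
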